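\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsthm,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ph}{\varphi}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{Discrete Dubins Paths: Six Words for Every Turning Angle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{discrete Dubins path} is a shortest polygonal path whose turning is limited by an angle $\theta$ and a length $\ell$. When $\theta\le\pi/2$ and $\theta$ divides $2\pi$, some such path is known to consist of two discrete circular arcs joined by a segment, or of at most three discrete arcs [Eriksson-Bique, Kirkpatrick and Polishchuk, 2012].

We remove both hypotheses and sharpen the conclusion. For every $\theta\in(0,\pi)$, some shortest path has one of Dubins' six words $LSL$, $LSR$, $RSL$, $RSR$, $LRL$, $RLR$, and in the last two cases its middle part turns by more than $\pi$. Up to rearrangement, this describes \emph{every} shortest path outside one family of equilateral paths, and that exception cannot be dropped. Finally, a shortest path can be computed exactly with a constant number of real operations, however small $\theta$ is.
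\end{abstract}

\section{Introduction}
Dubins' theorem reduces the search for a shortest plane curve of bounded curvature to six words, and so solves the problem in constant time. Eriksson-Bique, Kirkpatrick and Polishchuk~\cite{ekp} introduced a polygonal version of the problem, suited to routes given by waypoints. We show that the six words and the constant-time solution both carry over to their model, for the whole range of its parameters.

\paragraph{Turns and short edges}
Fix $0<\theta<\pi$ and $\ell>0$. A \emph{configuration} is a point of the plane together with a unit vector. Let $(u,U)$ and $(v,V)$ be configurations, and let $P$ be a polygonal path from $u$ to $v$, possibly a single point. We \emph{prolong} $P$ by an edge of direction $U$ ending at $u$ and an edge of direction $V$ starting at $v$, both of length $\ell$. The \emph{turn} at a vertex is the angle in $(-\pi,\pi]$ from the incoming to the outgoing direction, positive to the left. An edge is \emph{short} if its length is less than $\ell$.

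\begin{definition}
$P$ is \emph{feasible} if, in the prolonged path,
\begin{enumerate}
\item every turn lies in $[-\theta,\theta]$;
\item no two short edges are consecutive;
\item the sum of the turns at the two ends of a short edge lies in $[-\theta,\theta]$.
\end{enumerate}
A shortest feasible path is a \emph{discrete Dubins path}.
\end{definition}
When the two turns have opposite signs, the third condition follows from the first. So for $\theta\le\pi/2$ this is the model of~\cite{ekp}. Deleting an interior vertex of $P$ with turn $0$ preserves feasibility.

\paragraph{Arcs and words}
A \emph{left arc} is a path of $k\ge0$ edges of length $\ell$, where $(k-1)\theta<2\pi$, with turn $\theta$ at every interior vertex. A \emph{right arc} has turns $-\theta$ instead. Nothing is required of the turns at the ends of an arc.

\begin{definition}\label{def:words}
A feasible path has the word $LSL$, $LSR$, $RSL$ or $RSR$ if it consists of an arc, a segment (possibly of length zero) and an arc, with the indicated orientations.

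It has the word $LRL$ if it is a concatenation $A_1S_1A_2S_2A_3$, where $A_1,A_3$ are left arcs, $A_2$ is a nonempty right arc, and $S_1,S_2$ are edges such that:
\begin{enumerate}
\item the turns at the start of $S_1$ and the end of $S_2$ are nonnegative, and the turns at the end of $S_1$ and the start of $S_2$ are nonpositive;
\item each $S_i$ has length at most $2\ell$; it has a turn $\pm\theta$ at one end at least, and at both ends if it is longer than $\ell$;
\item from $S_1$ to $S_2$ the direction turns right by an angle strictly between $\pi$ and $2\pi$.
\end{enumerate}
The mirror image has the word $RLR$. A path with one of these six words is of \emph{Dubins type}.
\end{definition}
By the first two conditions, $S_1$ and $S_2$ are covered by continuing the neighboring arcs for at most one more edge. The arcs of~\cite{ekp} may overlap and may end in partial edges, so in that terminology an $LRL$ path is a sequence of at most three arcs.

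\subsection{Related work}
Dubins~\cite{dubins} proved the smooth theorem in 1957. Proofs by the maximum principle were given by Sussmann and Tang~\cite{st} and by Boissonnat, C\'er\'ezo and Leblond~\cite{bcl}, and a geometric proof by Ayala, Kirszenblat and Rubinstein~\cite{akr}.

The closest earlier result is \cite[Theorem~5.1]{ekp}. It assumes that $\theta\le\pi/2$ and that $2\pi/\theta$ is an integer, and provides one shortest path that is either arc--segment--arc or a sequence of at most three arcs. The three arcs may all have the same orientation, and the numbers of edges in the arcs are left undetermined. A later paper of the same authors~\cite{ekp2} is devoted to paths without inflections. Other polygonal models appear in the approximation results of Arias-Castro and Le Gouic~\cite{al} and in Nefedov's description of routes with a given number of bounded turns~\cite{nef}.

Our proofs do not use the results of~\cite{ekp}, but they borrow two of its ideas. The shortcuts in Section~\ref{sec:chains} extend its Lemmas~2.1 and~2.2, and flexing an equilateral path until turns become tight is the idea of its Lemma~3.5. Our multiplier plays the role of the constant part of the adjoint vector in~\cite{st,bcl}.

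\subsection{Our approach}
In Section~\ref{sec:chains} we rewrite a path as a sequence of edges of length $\ell$ separated by ``connectors'' of arbitrary length. All constraints except the position of the endpoint then become linear. When $\theta$ does not divide $2\pi$, a full loop need not close up and cannot simply be deleted. We deal with loops by traversing their edges in the opposite order.

Section~\ref{sec:mult} attaches a Lagrange multiplier to a shortest path. In Section~\ref{sec:words} we read the word off the multiplier. This gives our main result, Theorem~\ref{thm:main}: for every $\theta\in(0,\pi)$ some shortest path is of Dubins type, and every shortest path can be rearranged into one that is either of Dubins type or equilateral and turning only one way.

An arc may have about $2\pi/\theta$ edges, so a word still leaves many possibilities. In Section~\ref{sec:alg} we reduce them to one integer parameter and find its best value by rounding. This computes a shortest path in constant time (Theorem~\ref{thm:alg}).

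\section{Links and connectors}\label{sec:chains}
From now on $\ell=1$ and $e(\chi)=(\cos\chi,\sin\chi)$. Directions are real numbers, not residues modulo $2\pi$. Since $\theta<\pi$, we have the following \emph{addition rule}. If some nonzero vectors have directions in an interval $J$ of length at most $\theta$, then their sum is nonzero and has a direction in $J$. Its length is at most the sum of their lengths, with equality only if all the directions agree.

\subsection{Chains}
\begin{definition}
A \emph{chain} with $n\ge0$ links consists of reals $\ph_0,\dots,\ph_{n+1}$, $\psi_0,\dots,\psi_n$ and $r_0,\dots,r_n\ge0$ such that $e(\ph_0)=U$, $e(\ph_{n+1})=V$,
\begin{equation}\label{eq:slot}
\ph_j,\ \psi_j,\ \ph_{j+1}\quad\text{differ pairwise by at most }\theta\qquad(0\le j\le n),
\end{equation}
and
\begin{equation}\label{eq:end}
\sum_{j=1}^n e(\ph_j)+\sum_{j=0}^n r_je(\psi_j)=v-u .
\end{equation}
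Its \emph{length} is $n+\sum r_j$.
\end{definition}
For $1\le j\le n$, \emph{link} $j$ is the vector $e(\ph_j)$. \emph{Slot} $j$ is the place between $\ph_j$ and $\ph_{j+1}$. If $r_j>0$, the slot holds the \emph{connector} $r_je(\psi_j)$. Otherwise it is \emph{empty}; then $\psi_j$ is immaterial, and we take $\psi_j=\ph_j$. Let $J_j$ be the interval spanned by the three numbers in~\eqref{eq:slot}, and put
\[
\tau_j=\ph_{j+1}-\ph_j,\qquad \Phi=\ph_{n+1}-\ph_0 .
\]
The links and connectors, traversed in order, form a feasible path. We identify the chain with this path when convenient.

\begin{lemma}\label{lem:chain}
Discrete Dubins paths exist, and each is traced by a shortest chain.
\end{lemma}
\begin{proof}
Prolong a feasible path, and choose the directions of its edges so that consecutive differences are the turns. Let $\ph_0,\dots,\ph_{n+1}$ be the directions of the non-short edges. Between the $j$th and $(j+1)$st of these there is at most one short edge, and the directions of these two or three edges differ pairwise by at most $\theta$. For $1\le j\le n$, keep the first unit of the $j$th non-short edge as a link, and add the remainder to the following short edge, if there is one. By the addition rule we get a chain that either traces the same path or is strictly shorter.

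It remains to show that a shortest chain exists. Choose $\ph_0<\dots<\ph_{n+1}$ with the prescribed end directions, gaps at most $\theta$, and $\Phi\ge2\pi$. The vector $v-u-\sum_{j=1}^ne(\ph_j)$ equals $re(\psi)$ with $r\ge0$ and $\psi$ in some $[\ph_j,\ph_{j+1}]$, so a chain exists. A bound on the length bounds $n$ and all $r_j$. For fixed $n$ and $\ph_0$, the chains obeying that bound form a compact set.
\end{proof}

\subsection{Reduced chains}
Two paths are \emph{rearrangements} of each other if, for every unit vector, they travel the same total distance in the direction of that vector. In particular they have equal lengths. A shortest chain is \emph{reduced} if the triple
\begin{equation}\label{eq:triple}
(n,\ \text{number of connectors},\ |\Phi|)
\end{equation}
is lexicographically least among all chains that are rearrangements of it. Since $\Phi$ is prescribed modulo $2\pi$, every shortest chain has a reduced rearrangement.

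\begin{lemma}\label{lem:merge}
In a reduced chain:
\begin{enumerate}
\item no two connectors have the same direction modulo $2\pi$;
\item for no link $j$ does an interval of length $\theta$ contain $\ph_{j-1},\ph_j,\ph_{j+1}$ together with the directions of the connectors in slots $j-1$ and $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Two connectors with the same direction could be united in the slot of either one. In the second situation, replace link $j$ and its adjacent connectors by their sum, regarded as a connector between $\ph_{j-1}$ and $\ph_{j+1}$. By the addition rule the new chain is either shorter or a rearrangement with fewer links.
\end{proof}

Call link $j$ a \emph{peak} if $\tau_{j-1}\tau_j\le0$. At a peak, $\ph_{j-1},\ph_j,\ph_{j+1}$ lie in an interval of length $\theta$. Hence \emph{every peak of a reduced chain is adjacent to a connector}.

\subsection{Loops can be reversed}
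\begin{lemma}\label{lem:loop}
If a reduced chain has at most one connector and $\ph_0<\dots<\ph_{n+1}$, then $\Phi\le2\pi$.
\end{lemma}
\begin{proof}
Suppose $\Phi>2\pi$. Let $j$ be the least index with
\[
\ph_j\ge\ph_0+2\pi-\theta\qquad\text{and}\qquad\ph_{j+1}\ge\ph_1+2\pi-\theta .
\]
The index $n$ qualifies and $0$ does not, so $1\le j\le n$. Since $j-1$ does not qualify, either $\ph_{j-1}<\ph_0+2\pi-\theta$ or $\ph_j<\ph_1+2\pi-\theta$. Both imply $\ph_j<\ph_0+2\pi$. Therefore
\begin{equation}\label{eq:loop}
\ph_0-\theta\le\ph_j-2\pi<\ph_0,\qquad
\ph_1-\theta\le\ph_{j+1}-2\pi<\ph_0+\theta .
\end{equation}
Reverse the order of the first $j$ links, using the directions
\[
\ph_0,\quad \ph_j-2\pi,\ \ph_{j-1}-2\pi,\ \dots,\ \ph_1-2\pi,\quad
\ph_{j+1}-4\pi,\ \dots,\ \ph_{n+1}-4\pi .
\]
By~\eqref{eq:loop}, consecutive terms differ by at most $\theta$.

If there is a connector, choose its direction $\psi$ in $[\ph_0-2\pi,\ph_0]$. If $\psi\ge\ph_1-2\pi$, then $\psi$ lies between two consecutive terms. Otherwise $\psi$ is within $\theta$ of $\ph_1-2\pi$ and, by~\eqref{eq:loop}, of $\ph_{j+1}-4\pi$. In both cases some slot can hold the connector. We have found a rearrangement with the same numbers of links and connectors and with total turn $\Phi-4\pi$. But $|\Phi-4\pi|<\Phi$, a contradiction.
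\end{proof}

Call slot $i$ \emph{slack} if $1\le i\le n-1$ and $|\tau_i|<\theta$.

\begin{lemma}\label{lem:lsl}
Let a chain be as in Lemma~\ref{lem:loop}, and let $\alpha\in\R$. Suppose that $[\ph_i,\ph_{i+1}]$ meets $\alpha+2\pi\Z$ for every slack slot $i$, and that the connector, if any, has direction $\alpha$ modulo $2\pi$. Then the chain has a rearrangement with the word $LSL$.
\end{lemma}
\begin{proof}
We may assume $n\ge1$. By Lemma~\ref{lem:loop}, $\ph_n-\ph_1<2\pi$, so $[\ph_1,\ph_n]$ contains at most one point of $\alpha+2\pi\Z$. Hence either there is at most one slack slot, or there are two, on the two sides of a link equal to $e(\alpha)$. If there is both a connector and a slack slot, move the connector into a slack slot.

With at most one slack slot, the segment is the connector; in the absence of a connector it has length zero and is placed at the slack slot, or at $u$ if there is none. With two slack slots, the segment is the link between them together with the connector. The links on either side of the segment form a left arc.
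\end{proof}

\section{Freedom to turn}\label{sec:mult}
We say that a set of links and connectors \emph{can be turned left} if \eqref{eq:slot} survives adding any sufficiently small $\varepsilon>0$ to all their directions. Here \eqref{eq:end} is ignored, and in an empty slot $\psi_j$ follows $\ph_j$. Turning right is defined by subtracting $\varepsilon$. Note that the constraint of slot $j$ survives moving any of its three numbers within $J_j$.

We use the Lagrange multiplier rule in the following form \cite[Theorem~6.1.1]{clarke}. Let $C\subset\R^N$ be a closed convex polyhedron, and let $f:\R^N\to\R$ and $g:\R^N\to\R^2$ be smooth. If $x^*$ minimizes $f$ on $\{x\in C:g(x)=0\}$, then there are $\lambda\ge0$ and $p\in\R^2$, not both zero, such that
\begin{equation}\label{eq:rule}
\nabla(\lambda f-p\cdot g)(x^*)\cdot(x-x^*)\ge0\qquad\text{for all }x\in C .
\end{equation}
No constraint qualification is needed, since $\lambda=0$ is allowed.

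\begin{lemma}\label{lem:mult}
Let a shortest chain, not necessarily reduced, have a connector. Let $I$ be the interval $\bigcup_jJ_j$. There are $\alpha\in\R$ and $\lambda\in[0,1]$ with the following properties.
\begin{enumerate}
\item[(a)] $\cos(\chi-\alpha)\le\lambda$ for all $\chi\in I$, with equality if $\chi$ is the direction of a connector.
\item[(b)] If a set of links and connectors, with lengths $l_i$ and directions $\chi_i$, can be turned left, then $\sum l_i\sin(\chi_i-\alpha)\ge0$. If it can be turned right, this sum is at most $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X\subset I$ be finite. Assign each $\chi\in X$ to a slot $j$ with $\chi\in J_j$, and write $\chi$ as a convex combination of $\ph_j,\psi_j,\ph_{j+1}$.

Keep $n,\ph_0,\ph_{n+1}$ fixed. Let $x$ consist of all other parameters of the chain and of new variables $s_\chi$, $\chi\in X$. Let $\chi(x)$ be the same convex combination of the variable angles. Let $C$ be the polyhedron given by~\eqref{eq:slot} and $r_j,s_\chi\ge0$, and put
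\[
f=\sum_j r_j+\sum_\chi s_\chi,\qquad
g=\sum_{j=1}^ne(\ph_j)+\sum_jr_je(\psi_j)+\sum_\chi s_\chi e(\chi(x))-(v-u).
\]
A point of $C$ with $g=0$ gives a chain of length at most $n+f$: apply the addition rule to the vectors assigned to each slot. So our chain, with all $s_\chi=0$, is a minimizer, and \eqref{eq:rule} applies.

Increasing $s_\chi$ gives $p\cdot e(\chi)\le\lambda$. Varying a positive $r_j$ in both directions gives $p\cdot e(\psi_j)=\lambda$. If a set can be turned left, we get $\sum l_i\,p\cdot e'(\chi_i)\le0$, and the opposite inequality if it can be turned right.

The pairs $(\lambda,p)$ with $\lambda\ge0$ and $\lambda^2+|p|^2=1$ that satisfy these conclusions form a nonempty compact set, which shrinks as $X$ grows. Hence one pair serves for all $X$. As there is a connector, $\lambda\le|p|$, and so $p\ne0$. Rescale so that $p=e(\alpha)$.
\end{proof}

We will combine (b) with an elementary fact:
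\begin{equation}\label{eq:cross}
\text{if }\ph<\ph'<\ph+\pi\text{ and }\sin(\ph-\alpha)\le0\le\sin(\ph'-\alpha),
\text{ then }[\ph,\ph']\text{ meets }\alpha+2\pi\Z .
\end{equation}

\section{Words of discrete Dubins paths}\label{sec:words}
For a reduced chain with a connector, fix $\alpha,\lambda$ as in Lemma~\ref{lem:mult}. We treat $\lambda<1$ and $\lambda=1$ in turn, and then chains without connectors.

\subsection{Connectors in extreme directions}
\begin{lemma}\label{lem:less}
A reduced chain with a connector and with $\lambda<1$ is of Dubins type.
\end{lemma}
\begin{proof}
Rotate the plane so that $\alpha=\pi$, and write $\lambda=-\cos\beta$ with $\pi/2\le\beta<\pi$. After shifting all directions by a multiple of $2\pi$, property (a) says that $I\subset[-\beta,\beta]$ and that every connector has direction $\pm\beta$. By Lemma~\ref{lem:merge}, each sign occurs at most once.

\emph{Runs are monotone.} List the directions of the links and connectors in order, preceded by $\ph_0$ and followed by $\ph_{n+1}$. We claim that no link is a local extremum of this list, even in the weak sense. By symmetry, suppose that link $j$ is a weak local maximum. It must be adjacent to a connector, since otherwise it would be a peak with no adjacent connector.

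If $\ph_j=\beta$, all directions named in Lemma~\ref{lem:merge}(2) lie in $[\beta-\theta,\beta]$. If $\ph_j<\beta$, every adjacent connector has direction $-\beta$, so there is exactly one, say in slot $j-1$. Then $\ph_{j-1},\ph_j\le-\beta+\theta$ and $\ph_{j+1}\le\ph_j$, so all those directions lie in $[-\beta,-\beta+\theta]$. Both cases contradict Lemma~\ref{lem:merge}.

Call a maximal block of links with no connector between them a \emph{run}. We have shown that the directions of a run, together with those of the edges just before and after it, are strictly monotone.

\emph{Runs are arcs.} Suppose that links $i,i+1$ belong to an increasing run and that $\tau_i<\theta$. Link $i$ can be turned right, towards its predecessor, and link $i+1$ can be turned left, towards its successor. By (b) and~\eqref{eq:cross}, $[\ph_i,\ph_{i+1}]$ contains an odd multiple of $\pi$. This is impossible, as $I\subset(-\pi,\pi)$. Decreasing runs are symmetric. So every run is an arc, which proves the lemma if there is one connector.

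\emph{Two connectors.} After a reflection, the first connector $S_1$ has direction $\beta$ and the second connector $S_2$ has direction $-\beta$. We have $\beta>\pi/2$, since opposite connectors could both be shortened. The run between them is nonempty and decreasing. The runs before $S_1$ and after $S_2$, if present, are increasing. This gives the three arcs, and conditions 1 and 3 of Definition~\ref{def:words}.

We check condition 2 for $S_1$; the argument for $S_2$ is symmetric. Let $S_1$ have length $r$, and let the turns at its start and end be $a$ and $-b$, where $a,b\in[0,\theta]$. Since $\sin(\beta-\pi)<0$, by (b) a connector of direction $\beta$ cannot be turned left. Hence $\max(a,b)=\theta$.

The same prohibition holds in any other shortest chain with connectors of directions $\beta$ and $-\beta$. Indeed, its multiplier satisfies $\cos(\beta-\alpha')=\cos(-\beta-\alpha')\ge0$, which forces $\alpha'\equiv\pi\pmod{2\pi}$. Now suppose $r>1$ and $b<\theta$. Declare the first unit of $S_1$ to be a link. The rest of $S_1$ is then a connector that can be turned left, a contradiction. If $r>1$ and $a<\theta$, use the last unit of $S_1$ instead. If $r>2$, use both the first and the last unit. This proves condition 2.
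\end{proof}

\subsection{A connector along the multiplier}
\begin{lemma}\label{lem:equal}
A reduced chain with a connector and with $\lambda=1$ has a rearrangement with the word $LSL$, $LSR$, $RSL$ or $RSR$.
\end{lemma}
\begin{proof}
Rotate so that $\alpha=0$. By (a) and Lemma~\ref{lem:merge} there is exactly one connector. Let it be in slot $k$. We may assume $\psi_k=0$ and $n\ge1$. For every link $j$,
\begin{equation}\label{eq:R}
\begin{aligned}
\tau_{j-1}<\theta\ \text{ and }\ \tau_j>-\theta\quad&\Longrightarrow\quad\sin\ph_j\ge0,\\
\tau_{j-1}>-\theta\ \text{ and }\ \tau_j<\theta\quad&\Longrightarrow\quad\sin\ph_j\le0 .
\end{aligned}
\end{equation}
Indeed, under the first hypothesis either the link can be turned left, and (b) applies, or it is adjacent to the connector and $\ph_j=\theta$. The second line is symmetric.

If slot $i$ is slack and neither link $i$ nor link $i+1$ is a peak, then $\tau_{i-1},\tau_i,\tau_{i+1}$ are nonzero and have the same sign. For such a slot, \eqref{eq:R} and~\eqref{eq:cross} show that
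\begin{equation}\label{eq:star}
\text{the closed interval between $\ph_i$ and $\ph_{i+1}$ meets }2\pi\Z .
\end{equation}
If there is no peak at all, the $\ph_j$ are strictly monotone, and Lemma~\ref{lem:lsl} or its mirror image finishes the proof.

Suppose that there is a peak. Only links $k$ and $k+1$ can be peaks. We may reverse the order of the edges, exchanging $U$ and $V$, and we may change the signs of all angles. So assume that link $k$ is a peak with $\ph_k\ge\ph_{k\pm1}$. By~\eqref{eq:R}, $\sin\ph_k\le0$. As $|\ph_k|,|\ph_{k+1}|\le\theta<\pi$, this gives
\[
-\theta\le\ph_{k+1}\le\ph_k\le0 .
\]
Lemma~\ref{lem:merge}(2) now forces $\ph_{k-1}<-\theta$, and hence $\ph_k<0$. Thus $\sin\ph_k<0$, $\sin\ph_{k+1}<0$ and $-\theta<\tau_k\le0$. The first line of~\eqref{eq:R} yields $\tau_{k-1}=\theta$ and, if $k<n$, $\tau_{k+1}=-\theta$.

No slot $i\notin\{k-1,k\}$ satisfies~\eqref{eq:star}. Otherwise we could move the connector there and obtain a reduced chain in which the peak $k$ has no adjacent connector. Since $\ph_{k-1},\ph_k,\ph_{k+1}\in(-2\pi,0)$, it follows that all $\ph_j$ lie in $(-2\pi,0)$. It also follows that no slot $i\notin\{k-1,k,k+1\}$ is slack. Slots $k\pm1$ are not slack either, and no link other than $k,k+1$ is a peak. So links $1,\dots,k$ form a left arc, and links $k+1,\dots,n$ form a right arc.
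\end{proof}

\subsection{Chains without connectors}
The length of a chain without connectors does not change when the chain is flexed, so we need a second objective.

\begin{lemma}\label{lem:none}
Suppose that a chain minimizes~\eqref{eq:triple} among all shortest chains and has no connector. Then some shortest path has the word $LSL$ or $RSR$.
\end{lemma}
\begin{proof}
We may assume $n\ge2$ and, after a reflection, $\Phi\ge0$. The chains without connectors that have the same $n,\ph_0,\ph_{n+1}$ form a compact set. All of them are reduced. So they have no peaks, and their directions increase strictly.

Choose one that maximizes $\ph_n$. Apply~\eqref{eq:rule} in the variables $\ph_1,\dots,\ph_n$, with $f=-\ph_n$ and with $C$ given by $|\tau_j|\le\theta$. Write $p=|p|e(\alpha)$. For every variation $(\delta_1,\dots,\delta_n)$ pointing into $C$ we get
\[
|p|\sum_{j=1}^n\delta_j\sin(\ph_j-\alpha)\ge\lambda\delta_n .
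\]
Let $i$ be a slack slot. Links $i+1,\dots,n$ can be turned left together. So $p=0$ would force $\lambda=0$, and therefore $p\ne0$. Turning link $i$ alone to the right gives $\sin(\ph_i-\alpha)\le0$. Turning link $i+1$ alone to the left gives $\sin(\ph_{i+1}-\alpha)\ge0$. By~\eqref{eq:cross}, Lemma~\ref{lem:lsl} applies.
\end{proof}

\subsection{The six words}
\begin{theorem}\label{thm:main}
Let $0<\theta<\pi$ and $\ell>0$, and let two configurations be given.
\begin{enumerate}
\item Some discrete Dubins path between them has one of the words
\[
LSL,\quad LSR,\quad RSL,\quad RSR,\quad LRL,\quad RLR .
\]
\item Every discrete Dubins path has a feasible rearrangement that either has one of these words, or has all edges of length $\ell$ and all turns of one sign, with total turn at most $2\pi$ in absolute value. In particular, the first alternative holds whenever the minimum length is not an integer multiple of $\ell$.
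\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:chain}, a discrete Dubins path has a reduced rearrangement. If that has a connector, apply Lemma~\ref{lem:less} or~\ref{lem:equal}. Otherwise it has no peak. It is then a single point, which is of Dubins type, or its turns have one sign and Lemma~\ref{lem:loop} bounds their sum. This proves the second statement.

For the first, minimize~\eqref{eq:triple} over all shortest chains. The minimizer is reduced, and one of Lemmas~\ref{lem:less}, \ref{lem:equal} and~\ref{lem:none} applies.
\end{proof}

In the smooth setting every shortest path has one of the six words. The discrete analogue of this is false, even up to rearrangement, so the equilateral alternative is needed.

\begin{proposition}
If $n\ge4$ and $n\theta<\pi$, there is a discrete Dubins path with $n$ edges that has no rearrangement of Dubins type.
\end{proposition}
\begin{proof}
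Choose $\tau$ with $n\theta/(n+1)<\tau<\min\{\theta,\pi/(n+1)\}$. Take $n$ unit edges, and choose them and the two configurations so that all $n+1$ turns equal $\tau$. The total turn lies in $(n\theta,\pi)$. So every chain between these configurations has $|\Phi|>n\theta$, and hence at least $n$ links. Thus our path is shortest.

Since $\tau<\theta<2\tau$, no two of its edges make the angle $\theta$. An arc in a rearrangement therefore has at most one edge. Two arcs and a segment then use at most three directions, while our path uses $n\ge4$. Finally, the direction of a feasible rearrangement stays in an interval shorter than $\pi$, which excludes $LRL$ and $RLR$.
\end{proof}

\section{Computing a discrete Dubins path}\label{sec:alg}
We work on a real RAM that performs the following at unit cost: arithmetic, comparisons, rounding to an integer, trigonometric functions and their inverses, and finding the real roots of a polynomial of bounded degree. All implied constants are absolute. A path made of arcs and segments is described by the orientations of the arcs, their numbers of edges (the \emph{counts} $k_i$), the lengths of the segments, and the remaining turns.

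A \emph{progression} is a set of integer vectors $\{k^0+m\kappa:m\in\Z\}$, where $\kappa\ne0$ has entries in $\{-1,0,1\}$. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:prog}
In $O(1)$ time one can list $O(1)$ pairs, each consisting of a word and a progression, such that for one of the pairs some shortest path has that word and has its vector of counts in that progression.
\end{lemma}

We use two standard facts of real algebraic geometry~\cite{bpr,vdd}. Every first-order formula over the ordered field $\R$ is equivalent to a Boolean combination of polynomial sign conditions in its free variables. A semialgebraic function of one variable is differentiable outside a finite set.

\begin{theorem}\label{thm:alg}
Given $\theta\in(0,\pi)$, $\ell>0$ and two configurations, a discrete Dubins path can be computed exactly in $O(1)$ time. It is returned as at most three arcs and two segments.
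\end{theorem}
\begin{proof}
Fix a pair from Lemma~\ref{lem:prog}. Parametrize the progression so that $m$ is one of the counts. Keep only those $m$ for which all counts satisfy $0\le k_i<2\pi/\theta+1$, with $k_2\ge1$ if there are three arcs. Then $0\le m\theta<3\pi$. Set aside the at most three values of $m$ at which a nonconstant count vanishes. The remaining values form an interval of integers, on which the set of empty arcs is fixed.

\emph{A system of bounded size.} For given $m$, consider all feasible paths made of arcs with the given orientations and counts, separated by segments of arbitrary nonnegative lengths. The unknowns are at most two lengths and at most six turns: those at $u$, at $v$ and at the ends of the segments. A segment of length zero is given an auxiliary direction. Each segment lies between two unit edges of the prolonged path. So feasibility says that each turn is in $[-\theta,\theta]$, and that each segment either has length at least $1$ or has the sum of its two turns in $[-\theta,\theta]$. If each turn $\tau$ is represented by $\tan(\tau/4)$, these are closed semialgebraic conditions, and $e^{i\tau}$ is a rational function of the new variable.

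Identify the plane with $\mathbb C$ and let $\zeta=e^{i\theta}$. A left arc with $k\ge1$ edges and first edge $\omega$ has last edge $\omega\zeta^{k-1}$ and displacement $\omega(\zeta^k-1)/(\zeta-1)$. For a right arc, replace $\zeta$ by $\bar\zeta$. Moreover,
\[
\zeta^{k_j}=\zeta^{k_j^0}\,(e^{i\chi})^{\kappa_j},\qquad\text{where }\chi=m\theta .
\]
So the conditions on the final position and direction are rational equations of bounded degree, and $m$ enters them only through $e^{i\chi}$. The other coefficients are computable in $O(1)$ time.

\emph{Choosing $m$.} Now let $\chi$ be real. Let $F(\chi)$ be the least total length of the segments over all solutions of the system, or $\infty$ if there is none. The minimum is attained by compactness. At $\chi=m\theta$, the length of the best path is
\[
G(\chi)=\sum_jk_j^0+\frac{\chi}{\theta}\sum_j\kappa_j+F(\chi).
\]
The function $F$ is semialgebraic in $t=\tan(\chi/2)$. Since $dt/d\chi=(1+t^2)/2$, so is $G'$ where it exists. Thus each of the conditions
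\[
F=\infty,\qquad G'>0,\qquad G'=0,\qquad G'<0
\]
is given by a first-order formula in $t$ and $O(1)$ real parameters, including $\theta$. Only finitely many formulas occur over all inputs. One of the four conditions holds at all but finitely many $t$.

Eliminating quantifiers gives $O(1)$ polynomials in $t$ of bounded degree. The real roots of the nonzero ones, together with $\chi=\pi$, cut the range of $\chi$ into $O(1)$ intervals. In the interior of each, $G$ is either infinite or monotone. Hence some best integer $m$ is within distance $1$ of $\chi^*/\theta$, where $\chi^*$ is an endpoint of one of these intervals.

This leaves $O(1)$ values of $m$, including those set aside. For each we have a semialgebraic minimization problem of bounded size. Quantifier elimination and root finding solve it in $O(1)$ time, one coordinate at a time. Every path found is feasible, and by Lemma~\ref{lem:prog} the best of them over all pairs is shortest.
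\end{proof}

\section{Conclusion}
The discrete problem is solved by the same six words as the smooth one, with no restriction on the size of $\theta<\pi$ or on its arithmetic nature. We have not tried to make the constant in Theorem~\ref{thm:alg} small, and explicit formulas for the candidates would be useful in practice. Our arguments rely on the linear order of directions, and we do not treat paths in three or more dimensions.

\appendix
\section{Proof of Lemma~\ref{lem:prog}}\label{app}
Take the shortest path constructed in the proof of Theorem~\ref{thm:main}(1). Its counts satisfy $k_i\theta<3\pi$. If $\theta$ exceeds a fixed positive constant, there are $O(1)$ possible vectors of counts. So assume that $\theta$ is small.

\paragraph{The total turn}
Put $\sigma_i=1$ for a left arc and $\sigma_i=-1$ for a right arc. At most six turns are not interior to arcs, so the total turn is
\[
\Phi=\theta\sum_i\sigma_ik_i+O(\theta).
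\]
We know $\Phi$ modulo $2\pi$, and $|\Phi|=O(1)$. Hence the integer $\sum\sigma_ik_i$ has one of $O(1)$ computable values. For words with two arcs, each value defines a progression, and we are done.

A path with three arcs comes from Lemma~\ref{lem:less}. By symmetry let its word be $LRL$, and keep the notation of that proof. We have $O(1)$ possible values of $k_1-k_2+k_3$. Fixing also one of
\[
k_1,\qquad k_3,\qquad k_1-k_2,\qquad k_3-k_2,\qquad k_2
\]
defines a progression. It therefore suffices to show that one of these five numbers lies in a computable set of size $O(1)$. We may assume $k_1,k_3\ge1$. The first and last directions of $A_2$ are within $\theta$ of $\beta$ and $-\beta$, so
\begin{equation}\label{eq:k2}
2\beta-2\theta\le(k_2-1)\theta\le2\beta .
\end{equation}

\paragraph{An end turn is less than $\theta$}
Suppose that the turn at $u$ is less than $\theta$. The links of $A_1$ can be turned left together, because the last one moves towards $S_1$. Lemma~\ref{lem:mult}(b), with $\alpha=\pi$, gives
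\[
0\ge\sum_{j=1}^{k_1}\sin\ph_j
=\frac{\sin(k_1\theta/2)}{\sin(\theta/2)}\,\sin\frac{\ph_1+\ph_{k_1}}2 .
\]
We have $\beta-\theta\le\ph_{k_1}\le\beta$. If $\ph_1>\theta-\beta$, then $k_1\theta=\ph_{k_1}-\ph_1+\theta<2\pi$ and $0<(\ph_1+\ph_{k_1})/2<\pi$, so the right side is positive. Therefore $-\beta\le\ph_1\le\theta-\beta$. Thus $k_1$ also satisfies~\eqref{eq:k2}, and $|k_1-k_2|\le2$. Symmetrically, if the turn at $v$ is less than $\theta$, then $|k_3-k_2|\le2$.

\paragraph{Both end turns equal $\theta$}
The vertices of $A_i$ lie on a circle of radius $\rho=1/(2\sin(\theta/2))$, with center $c_i$ on the side towards which $A_i$ turns. Two of the centers are determined by the configurations:
\[
c_1=u+\rho\,e(\ph_0+\tfrac\theta2+\tfrac\pi2),\qquad
c_3=v+\rho\,e(\ph_{n+1}-\tfrac\theta2+\tfrac\pi2).
\]
Let $S_1$ go from $x$ to $x'=x+re(\beta)$, with turns $a$ and $-b$ at its ends. Then
\[
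c_1=x+\rho\,e(\beta-a+\tfrac\theta2+\tfrac\pi2),\qquad
c_2=x'+\rho\,e(\beta-b+\tfrac\theta2-\tfrac\pi2).
\]
Recall that $a,b\in[0,\theta]$ and $r\le2$. The components of $c_2-c_1$ along $e(\beta-\pi/2)$ and $e(\beta)$ are, respectively,
\begin{align*}
\rho\bigl(\cos(\tfrac\theta2-a)+\cos(\tfrac\theta2-b)\bigr)&=2\rho\,(1+O(\theta^2)),\\
r+\rho\bigl(\sin(\tfrac\theta2-a)+\sin(\tfrac\theta2-b)\bigr)&=\rho\cdot O(\theta).
\end{align*}
So $c_2-c_1$ has length $2\rho(1+O(\theta^2))$ and direction $\beta-\pi/2+O(\theta)$. Symmetrically, $c_3-c_2$ has length $2\rho(1+O(\theta^2))$ and direction $\pi/2-\beta+O(\theta)$. Put $D=|c_3-c_1|/(4\rho)$. The law of cosines gives
\[
D^2=\sin^2\beta'+O(\theta^2)\qquad\text{for some }\beta'=\beta+O(\theta).
\]
The number $\beta_0=\arcsin\min(1,D)$ is computable from the input, and
\[
\sin(\beta'-\beta_0)\sin(\beta'+\beta_0)=\sin^2\beta'-\sin^2\beta_0=O(\theta^2).
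\]
One of the two factors is $O(\theta)$. Hence $\beta\in(\pi/2,\pi)$ is within $O(\theta)$ of $\pm\beta_0$ modulo $\pi$. By~\eqref{eq:k2}, this leaves $O(1)$ computable values of $k_2$.\qed

\end{document}
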